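# Planar Graphs as Packings of Similar Convex Bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disk in the Circle Packing Theorem can be replaced by an arbitrary planar convex body, provided its copies may rotate. We prove that for every convex body $C$, every finite planar graph is the contact graph of a packing of similar copies of $C$ in which no point belongs to three copies. The rotations can be taken arbitrarily small, but for triangles and squares they cannot be omitted. If acute corners are excluded, a different shape may be prescribed at each vertex, and almost every choice of rotations works.

## 1. Introduction

**Packings of a Given Shape.** A packing is a finite family of convex bodies in the plane with disjoint interiors. Its nerve, or contact graph, has a vertex for each body and an edge for each pair of bodies that meet. If no point belongs to three bodies, the nerve is planar. Koebe [Ko] proved that disks alone produce all planar graphs in this way.

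Which other shapes have this property? Smooth convex shapes are known to have it. As far as we know, the question has remained open for shapes with sharp corners, even for the square and the equilateral triangle. We show that there are no exceptions.

**9.1 Theorem.** *Let $C$ be a convex body in $\mathbb C$, let $G$ be a finite simple planar graph, and let $\varepsilon>0$. Then $G$ is the nerve of a packing by bodies*
$$Q_v=b_v+r_ve^{i\theta_v}C,\qquad b_v\in\mathbb C,\quad r_v>0,\quad |\theta_v|\le\varepsilon,$$
*in which no point belongs to three bodies.*

The same method allows the shape to vary with the vertex. For example, each vertex may be given a rectangle of its own aspect ratio.

**8.1 Theorem.** *Let each vertex $v$ of a finite simple planar graph $G$ be assigned a convex body $C_v$ without acute corners. For almost every choice of angles $(\theta_v)$, there is a packing with nerve $G$, with no point in three bodies, in which the body of $v$ is positively homothetic to $e^{i\theta_v}C_v$.*

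**Earlier Work.** The closest result is Schramm's Convex Packing Theorem [Sch1]. It realizes every planar graph by homothets of prescribed smooth convex bodies. This settles the question for similar copies of a smooth body, as noted in [A-W]. For bodies with corners, Schramm obtains packings that may degenerate: whole parts of the graph can shrink to a point. He also shows that this cannot be avoided in general.

Later work has mostly concerned homothets of particular polygons. Felsner, Schrezenmaier and Steiner [F-S-S] exclude the shrinking for regular pentagons. Gonçalves, Lévêque and Pinlou [G-L-P1], [G-L-P2] realize the 4-connected triangulations by homothetic triangles, allowing three triangles to share a point. They realize all planar graphs when overlaps are allowed. The octahedron with a vertex added in each face is not the nerve of any packing of homothetic triangles; see [G-L-P2]. Three mutually touching parallel squares always share a point. For packings of parallel squares see [Sch2] and [D-D-E-J]. Triangles of unrestricted shapes realize every planar graph, by a theorem of de Fraysseix, Ossona de Mendez and Rosenstiehl [F-O-R].

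**Tools.** From [Sch1] we use the packing theorem for smooth bodies, the passage to a limit of smooth packings, and the idea of letting a shape depend on its position. Our Lemma 7.2 adapts an argument credited there to R. Schwartz.

We also use equilibrium stresses and dimension counts. These were applied to packings with generic radii by Connelly, Gortler and Theran [C-G-T] and by Dewar [De]. The piecewise affine function that we attach to a stress is a variant of Maxwell's lifting [Ma]. The main new ingredient is the Rotation Lemma 5.1.

**Organization of the paper.** Section 2 fixes the notation and Section 3 outlines the proof. Sections 4 and 5 study the linearized contact conditions. Section 6 deduces that certain degenerations almost never occur. Section 7 constructs possibly degenerate packings, and Sections 8 and 9 prove the two theorems.

## 2. Basic Definitions and Notations

For $z,w\in\mathbb C$ put $\langle z,w\rangle=\operatorname{Re}\bar zw$ and $z\wedge w=\operatorname{Im}\bar zw$. Unit vectors will often be identified with their arguments.

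A *convex body* is a compact convex set with nonempty interior. For a convex body $Q$ and $z\in\partial Q$, let $N(Q,z)$ be the set of outward unit normals to $Q$ at $z$. It is a closed arc of length less than $\pi$, possibly a single point. The angle of the tangent cone at $z$ is $\pi$ minus this length. The point $z$ is a *corner* if the angle is less than $\pi$, and an *acute* corner if it is less than $\pi/2$.

The *special directions* of $Q$ are the directions of the segments in $\partial Q$ and of the sides of the tangent cones at corners. There are countably many.

A planar graph $G$ is an induced subgraph of a simple plane triangulation $T_0$. Surround $T_0$ by three new vertices, joined to each other and to the outer triangle of $T_0$ so as to form an octahedron. Call the resulting triangulation $T$. The new vertices are its *outer* vertices, and $V$ denotes the set of the other vertices. Each triangle through an outer vertex is a face, so **no separating triangle of $T$ contains an outer vertex**. Exactly $3|V|$ edges of $T$ have an endpoint in $V$.

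Each $v\in V$ has a *prototype*, a convex body $C_v$. After a homothety, we may assume that $C_v$ contains the closed unit disk. The outer vertices are represented by the sides of a triangle
$$\Delta=\Delta(\alpha)=\{z:\langle z,e^{i\alpha_j}\rangle\le1,\ j=1,2,3\}.$$
Here $\alpha$ ranges over an open neighborhood $\mathcal A\subset\mathbb R^3$ of a triple with consecutive differences $2\pi/3$. We take $\mathcal A$ so small that $\Delta(\alpha)\subset\{|z|<3\}$.

A *configuration* on $W\subset V$ is a point
$$x=\big((b_v,r_v,\theta_v)_{v\in W},\ \alpha\big)\in\mathbb R^{4|W|+3},\qquad r_v>0,\quad \alpha\in\mathcal A.$$
We write
$$z_v(x,P)=b_v+r_ve^{i\theta_v}P,\qquad Q_v=z_v(x,C_v).$$
Note that $b_v$ is interior to $Q_v$. A *contact* is a pair consisting of two bodies that meet, or of a body and a side of $\Delta$ that meet.

**2.1 Definition.** A configuration is *tame* if its bodies form a packing in $\Delta$, no point lies in four bodies, and no point of $\partial\Delta$ lies in two. It is *tight* if it is tame and has at least $3|W|$ contacts. It is *resonant* if a special direction of some body is parallel to a side of $\Delta$ or to a special direction of another body.

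In a tame configuration that is not resonant, every contact occurs at a single point.

**2.2 Definition.** A *triple point* of a tame configuration is a point $z$ common to three bodies. It is *sliding* if these can be labeled $Q_u,Q_v,Q_w$ so that an endpoint $n$ of $N(Q_w,z)$ satisfies
$$-n\in N(Q_u,z)\cap N(Q_v,z).$$

If $N(Q_w,z)$ is a single point, then the tangent to $Q_w$ separates it from both other bodies, and $z$ is sliding. Hence a triple point that is not sliding is a corner of all three bodies.

## 3. An Outline of the Proof

Round off the corners, pack the rounded bodies, and pass to the limit. If the limit is tame, bodies can shrink only to triple points. So we must get rid of triple points.

A configuration of $m$ bodies has $4m+3$ parameters, and the triangulation imposes $3m$ equations. This leaves $m+3$ parameters, as many as there are angles $\theta_v,\alpha_j$. For three corners to coincide takes four equations, where three contacts take only three. One therefore expects no such coincidence for generic angles.

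The difficulty is to show that the extra equation is independent of the others. Without rotations this can fail, as the octahedron and homothetic triangles show. A linear relation among the equations is a stress, and we encode it in a piecewise affine function on the space between the bodies. This function obeys a maximum principle. The rotations force its flux around each body to vanish, and these two facts make it zero.

Sliding triple points escape this count, because two corners can move together along the boundary of a third body. They may persist under all small perturbations. We exclude them by tilting each body according to its position, so that the two corners cannot both reach the third body. Brouwer's Fixed Point Theorem supplies a packing that obeys this rule.

## 4. Stresses

Throughout this section, $x$ is a tame configuration.

**4.1 Ray Lemma.** *At a triple point $z$ there are three rays from $z$, one between each two consecutive tangent cones, with the following properties.*

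1. *The line of each ray separates the two bodies between which the ray lies.*
2. *The angles between consecutive rays are positive and at most $\pi$. They are less than $\pi$ if $z$ is not sliding.*

*Proof.* Let the cones occupy the angular intervals $[\gamma_j,\gamma_j']$, where
$$0<\gamma_j'-\gamma_j\le\pi,\qquad \gamma_j'\le\gamma_{j+1},$$
and raising $j$ by $3$ adds $2\pi$. Put $\rho_j=\max(\gamma_j',\gamma_{j+1}'-\pi)$. Then
$$\rho_j-\pi\le\gamma_j<\gamma_j'\le\rho_j\le\gamma_{j+1}<\gamma_{j+1}'\le\rho_j+\pi .$$
This gives (1) and $\rho_j<\rho_{j+1}$.

Since $\gamma_{j+2}'-\pi\le\gamma_j+\pi<\rho_j+\pi$, we have $\rho_{j+1}\le\rho_j+\pi$, with equality only if $\gamma_{j+1}'=\rho_j+\pi$. In that case cones $j+2$ and $j+3$ both lie in $[\gamma_{j+1}',\gamma_{j+1}'+\pi]$, so $z$ is sliding. ∎

**The Linearized Contacts.** Each contact $e$ occurs at a point or along a segment. Let $z_e$ be that point, or the midpoint of the segment.

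Suppose $e$ is a contact of $Q_u$ and $Q_v$. Write $z_e=z_u(x,P)=z_v(x,P')$, and choose $n\in N(Q_u,z_e)$ with $-n\in N(Q_v,z_e)$. If $z_e$ is a triple point, take $n$ perpendicular to the corresponding ray of Lemma 4.1. A segment contact has only one separating line, so its normal is automatically perpendicular to the corresponding ray at any triple endpoint. Call $(P,P',n)$ the *mark* of $e$. For a variable configuration $y$ set
$$f_e(y)=\langle n,\ z_u(y,P)-z_v(y,P')\rangle. \tag{4.1}$$

If $e$ is a contact of $Q_u$ with side $j$, its mark is the point $P$ with $z_e=z_u(x,P)$, and
$$f_e(y)=\langle e^{i\alpha_j(y)},\ z_u(y,P)\rangle-1. \tag{4.2}$$
In both cases let $\ell_e$ be the differential of $f_e$ at $x$.

**4.2 Definition.** A *stress* is a choice of real numbers $\lambda_e$ for which the form $L=\sum\lambda_e\ell_e$ vanishes on all variations of the $b_v$ and $r_v$.

Let $p$ be a triple point, with $p=z_u(x,P_u)$ for each of the three bodies containing it. A *stress with pole $p$* is defined in the same way, using
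$$L=\sum_e\lambda_e\ell_e+\sum_{u:\,p\in Q_u}\langle H_u,\ dz_u(\cdot,P_u)\rangle,$$
where the three vectors $H_u$ have sum zero.

Fix a stress, with or without a pole. The *nodes* are the points $z_e$ and the triple points. For a node $z\in\partial Q_u$, define the *load*
$$F(u,z)=\sum\lambda_en_e .$$
The sum is over the contacts of $Q_u$ with $z_e=z$, and $n_e$ is the chosen normal (or the normal of the side), directed out of $Q_u$. If $z=p$, we add $H_u$.

A point $z$ of $Q_u$ moves with velocity $\dot b_u+(\dot r_u/r_u+i\dot\theta_u)(z-b_u)$. Therefore every body satisfies
$$\sum_zF(u,z)=0,\qquad \sum_z\langle F(u,z),z\rangle=0. \tag{4.3}$$
By construction, every node $z$ in the interior of $\Delta$ satisfies
$$\sum_uF(u,z)=0. \tag{4.4}$$
If $L$ also vanishes on variations of the angles, then for every body and every side,
$$\sum_z z\wedge F(u,z)=0,\qquad \sum_{e\text{ on side }j}\lambda_e\langle ie^{i\alpha_j},z_e\rangle=0. \tag{4.5}$$

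**The Potential.** Join each $b_u$ to every node on $\partial Q_u$ by a segment, called a *spoke*. Spokes meet only at their endpoints. They cut the interior of $\Delta$ into *regions*, and they cut a small neighborhood of each node into *sectors*. A neighborhood of a point that is on no spoke counts as a single sector.

Assign an affine function to each region by the following rule. On crossing the spoke $[b_u,z]$ counterclockwise about $b_u$, the function increases by
$$\langle F(u,z),\ \cdot-z\rangle. \tag{4.6}$$
By (4.3) and (4.4), the increments around each $b_u$ and around each interior node sum to zero. Since $\Delta$ is simply connected, the assignment exists. It is unique up to adding one affine function.

Let
$$\Gamma=\Delta\setminus\bigcup_u\operatorname{int}Q_u.$$
This set is compact. It is connected, because a segment between two of its points can be rerouted along the boundaries of the bodies. It meets the spokes only at nodes, where the increments (4.6) vanish. So the affine functions define a continuous function $\varphi$ on $\Gamma$, the *potential*. We normalize it to vanish at the three vertices of $\Delta$.

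Call a point of $\operatorname{int}\Delta$ *free* if it lies in no body. The free points form an open subset of the plane, contained in $\Gamma$.

**4.3 Boundary Lemma.** *The potential vanishes on $\partial\Delta$. Along side $j$ the adjacent regions carry the functions $\mu_j(s)\,(1-\langle e^{i\alpha_j},\cdot\rangle)$, where $\mu_j$ is a step function of the coordinate $s=\langle ie^{i\alpha_j},z\rangle$. If $\mu_j$ is extended by zero beyond the side, it jumps by $-\lambda_e$ at each point $z_e$ of a contact with side $j$, and nowhere else.*

*Proof.* A node interior to side $j$ lies in only one body. Passing it counterclockwise along $\partial\Delta$, we meet the increment $-\lambda_e(1-\langle e^{i\alpha_j},\cdot\rangle)$, which vanishes on the side. Hence $\varphi$ is affine along the side, and so it is zero there. This also gives the jumps at such nodes.

At the vertex between sides $j$ and $k$, the increment is a sum of two such terms, one for each side, with a zero coefficient if there is no such contact point. The functions $1-\langle e^{i\alpha_j},\cdot\rangle$ and $1-\langle e^{i\alpha_k},\cdot\rangle$ are linearly independent. Comparing coefficients gives the jumps at the ends. ∎

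**4.4 Maximum Principle.** *Let $z\in\Gamma\cap\operatorname{int}\Delta$ be different from the pole. There are two or three short segments from $z$, contained in $\Gamma$, on which $\varphi$ agrees with a single affine function $A_z$. Each sector at $z$ contains one of them. A convex combination of their directions is zero, and all its coefficients are positive unless $z$ is a sliding triple point.*

*Consequently, if $z$ is a local extremum of $\varphi$, it is a convex combination of other points of $\Gamma$, arbitrarily near $z$, at which $\varphi$ has the same value.*

*Proof.* Suppose $z$ lies in at most two bodies. Take a line through $z$ that misses their interiors, and use its two rays. If $z=z_e$, take the line perpendicular to $n_e$. The increments at $z$ vanish on this line, as required.

At a triple point use the rays of Lemma 4.1. Number the bodies counterclockwise. Let $A_j$ be the function of the sector between bodies $j$ and $j+1$, and let $e$ be their contact, with normal $n$ directed out of body $j$. Put $B_j=\lambda_e\langle n,\cdot-z\rangle$ if $z_e=z$, and $B_j=0$ otherwise. A counterclockwise crossing about $z$ is a clockwise crossing about the other end of the spoke. So (4.6) gives $A_{j+1}-A_j=-(B_{j+1}-B_j)$. Thus
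$$A_z=A_j+B_j \tag{4.7}$$
does not depend on $j$. Since $B_j$ vanishes on the $j$-th ray, $\varphi=A_z$ on all three.

At a local extremum the slopes of $A_z$ along the segments all have the same weak sign, and their convex combination is zero. So $\varphi$ is constant along each segment that has a positive coefficient. ∎

In particular, suppose that $\varphi$ has a positive maximum or a negative minimum. The set where it is attained is compact and misses $\partial\Delta$. An extreme point of its convex hull can only be the pole. Hence:
$$\text{a nonzero maximum or minimum value of }\varphi\text{ is attained at the pole.} \tag{4.8}$$

**4.5 Independence Lemma.** *The forms $\ell_e$ are linearly independent, even when restricted to variations of the $b_v$ and $r_v$. In particular, a tame configuration on $W$ has at most $3|W|$ contacts.*

*Proof.* Take a stress without a pole. By (4.8), $\varphi=0$. So the function of any region containing a free point is zero. Also $A_z=0$ at each triple point, since it vanishes on three distinct rays.

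Let $e$ be a contact of two bodies at a single point. A sector between these two bodies contains free points, because they cut disjoint closed sets from a small circle about $z_e$. If there is no third body, (4.6) gives $\lambda_e=0$. If there is one, (4.7) does.

Let $e$ be a contact of two bodies along a segment, and let $z$ be an endpoint of the segment. The open segment from $z_e$ to $z$ lies in one region. If $z$ is a triple point, the function of this region is $A_z$, by (4.7). Otherwise $z$ is not a node, and the region contains free points near $z$. Either way the function is zero. This holds for both endpoints, so $\lambda_e=0$.

Finally, the bodies meet side $j$ in disjoint closed intervals or points, and $\mu_j=0$ outside these. Each carries only one jump of $\mu_j$, which must therefore vanish. ∎

## 5. Rotations

**5.1 Rotation Lemma.** *Let $x$ be tame and not resonant, with no sliding triple point. If a stress with pole $p$ satisfies (4.5), then all its loads at $p$ vanish.*

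*Proof.* All contacts occur at single points, so each sector at $p$ contains free points. By (4.6), it suffices to prove that $\varphi=0$.

Suppose not. By (4.8), after a change of sign we have $\varphi\ge0$ and $\varphi(p)>0$. Let $Z\subset\Gamma$ be the zero set of $\varphi$. It contains $\partial\Delta$. Let $U$ be the component of the open set $\Delta\setminus Z$ that contains $p$.

*Step 1. Every point of $\Gamma\setminus Z$ lies in $U$.*

Let $U'$ be a component of $\Delta\setminus Z$ that meets $\Gamma$. Since $\partial U'\subset Z$, the function $\varphi$ attains a positive maximum on $\Gamma\cap U'$, on a compact set. By 4.4, an extreme point of the convex hull of this set must be $p$. So $U'=U$.

*Step 2. The regions along $\partial\Delta$ carry the zero function.*

Only finitely many points of side $j$ lie in bodies. Next to any other point of the side there are free points, so $\mu_j\ge0$. By Lemma 4.3 and (4.5),
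$$\int\mu_j\,ds=\sum_{e\text{ on side }j}\lambda_e\langle ie^{i\alpha_j},z_e\rangle=0.$$
Hence $\mu_j=0$.

*Step 3. If $\varphi=0$ on $\partial Q_u$, then its outward normal derivative vanishes almost everywhere on $\partial Q_u$.*

Away from the finitely many contact points, the points just outside $Q_u$ are free. So this derivative is nonnegative. Let $z_1,\dots,z_k$ be the nodes on $\partial Q_u$ in counterclockwise order, indexed cyclically. Let $A_j$ be the affine function in force on the arc from $z_j$ to $z_{j+1}$. Summation by parts gives
$$\int_{\partial Q_u}\frac{\partial\varphi}{\partial n}\,ds=\sum_j\nabla A_j\wedge(z_{j+1}-z_j)=\sum_jz_j\wedge F(u,z_j)=0,$$
by (4.6) and (4.5). (If there are no nodes, one affine function is in force on all of $\partial Q_u$, and the integral is again zero.)

*Step 4. If a region contains a segment $\sigma\subset Z$, then its function $A$ is zero.*

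Suppose $A\ne0$. Choose a relative interior point $q$ of $\sigma$ that lies in at most one body. Near $q$, the side of $\sigma$ where $A<0$ contains no point of $\Gamma$. It therefore lies in the interior of a body $Q_u$, which the line of $\sigma$ supports. On the other side, the points near $q$ are free and have $\varphi>0$. They lie in $U$, by Step 1.

The outward derivative of $\varphi$ is positive along $\partial Q_u$ near $q$. By Step 3, $\varphi$ is positive somewhere on $\partial Q_u$. Step 1 then gives $\operatorname{int}Q_u\subset U$.

Thus, near $q$, both sides of $\sigma$ lie in the connected open set $U$. So there is a Jordan curve $J\subset U\cup\{q\}$ that crosses $\sigma$ transversally at $q$. Let $K$ be the part of $Z$ on or inside $J$. This compact set contains a subsegment of $\sigma$, so its convex hull has an extreme point $z\ne q$. The point $z$ lies strictly inside $J$, and hence in $\operatorname{int}\Delta$. It is a minimum point of $\varphi$ and is not the pole. This contradicts 4.4.

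*Step 5. The set $Z$ is open in $\Gamma$.*

At points of $\partial\Delta$ this follows from Step 2. Let $z\in Z\cap\operatorname{int}\Delta$. There are no sliding triple points, so all the coefficients in 4.4 are positive, and $\varphi$ vanishes on all the segments given there. Every sector at $z$ contains one of them. By Step 4, $\varphi$ vanishes near $z$.

Now $Z$ is nonempty, open and closed in the connected set $\Gamma$. This contradicts $\varphi(p)>0$. ∎

## 6. The Dimension Count

We shall prescribe one real parameter for each body. It is usually the angle $\theta_v$, but Section 9 needs another choice as well.

**6.1 Proposition.** *For $v\in V$, let $\tau_v(b,r,\theta)$ be a smooth real function defined for $r>0$. Then almost every $(t,\alpha)\in\mathbb R^V\times\mathcal A$ has the following property. Let $x$ be any tight configuration in $\Delta(\alpha)$, on any $W\subset V$, with $\tau_v(b_v,r_v,\theta_v)=t_v$ for all $v\in W$. Then*

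1. *$x$ is not resonant;*
2. *if $x$ has no sliding triple point, it has no triple point at all.*

*Proof.* Fix $W$ and put $m=|W|$. We show that the tight configurations violating (1) or (2) form a set of Hausdorff dimension at most $m+2$. Its image under the smooth map $x\mapsto((\tau_v)_{v\in W},\alpha)$ is then a null set in $\mathbb R^{m+3}$. Since there are finitely many sets $W$, this proves the proposition.

By Lemma 4.5, a tight configuration has exactly $3m$ contacts. We may fix the set of these contacts, and an order of the two bodies in each. Up to countably many choices, we may also fix one of the following two situations.

*Case 1: resonance.* The configurations satisfy one equation $g=0$, where $g=\theta_u-\theta_v-c$ with $u\ne v$, or $g=\theta_u-\alpha_j-c$. The form $dg$ is nonzero and vanishes on variations of the $b_v,r_v$. By Lemma 4.5, the forms $\ell_e$ and $dg$ are independent.

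*Case 2: a triple point, with no resonance and no sliding triple point.* There are fixed corners $P_u,P_v,P_w$ of three prototypes with
$$z_u(x,P_u)=z_v(x,P_v)=z_w(x,P_w).$$
Call this point $p$. These are four real equations with independent differentials, and only three contacts have $z_e=p$. So at a given $x$ we can choose vectors $H_u,H_v,H_w$ with sum zero such that the function
$$g=\sum_{k\in\{u,v,w\}}\langle H_k,z_k(\cdot,P_k)\rangle$$
has $dg$ outside the span of those three forms $\ell_e$. Note that $g$ vanishes on all the configurations under consideration.

Suppose that $dg+\sum\lambda_e\ell_e=0$, with the sum over all contacts. This is a stress with pole $p$ that satisfies (4.5). By the Rotation Lemma its loads at $p$ vanish. That means $dg+\sum_{z_e=p}\lambda_e\ell_e=0$, contrary to the choice of $g$. So here too the forms $\ell_e$ and $dg$ are independent.

The contact conditions need not be smooth, so we finish with a direct estimate. Let $X$ be the set of pairs $(x,\omega)$, where $x$ is one of our configurations and $\omega$ is a system of marks for it, chosen as in Section 4. Fix $(x_0,\omega_0)\in X$, and take the forms $\ell_e$ and the function $g$ at this point. Let $\eta>0$, and let $(x,\omega),(y,\tilde\omega)\in X$ be close to $(x_0,\omega_0)$.

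For a contact $e$ of two bodies, form the function (4.1) using the two points from $\omega$ and the normal from $\tilde\omega$. It is zero at $x$, where the two points coincide. It is nonpositive at $y$, where the normal separates the bodies. For a contact with a side, the function (4.2) formed with $\omega$ has the same two properties. The differentials of these functions depend continuously on the configuration and the mark. Hence $\ell_e(y-x)\le\eta|y-x|$. Exchanging $x$ and $y$, and using $g(x)=g(y)=0$, we obtain
$$|\ell_e(y-x)|\le\eta|y-x|,\qquad |dg(y-x)|\le\eta|y-x|.$$

Our $3m+1$ independent forms on $\mathbb R^{4m+3}$ have a common kernel of dimension $m+2$. Let $\Pi$ be the orthogonal projection onto it. For small $\eta$ the last inequalities imply
$$|y-x|\le2|\Pi(y-x)|.$$
So the configurations occurring in a neighborhood of $(x_0,\omega_0)$ in $X$ form a Lipschitz image of a subset of $\mathbb R^{m+2}$. As $X$ lies in a Euclidean space, countably many such neighborhoods cover it. ∎

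## 7. Weak Packings

Fix $\alpha\in\mathcal A$. A *weak packing* is a choice of $(b_v,r_v,\theta_v)$ for all $v\in V$, with $r_v\ge0$, such that the sets $Q_v$ lie in $\Delta$, have disjoint interiors, and have all the contacts required by the edges of $T$. When $r_v=0$, the set $Q_v$ is a point.

We need the following case of Schramm's theorem.

**7.1 Theorem** ([Sch1], Theorem 8.3; or Theorem 8.5 with constant shape fields). *Suppose the prototypes are smooth. Then for any angles $\theta_v$ there is a packing in $\Delta$ by positive homothets of the bodies $e^{i\theta_v}C_v$ whose nerve, with the sides of $\Delta$ included, is $T$.*

**7.2 Collapse Lemma.** *Given a weak packing, let $W=\{v:r_v>0\}$, and suppose that the configuration on $W$ is tame. Then it is tight. If it has no triple point, then $W=V$ and the contacts are exactly those required by $T$.*

*Proof.* Let $S$ be a component of the subgraph of $T$ induced on $V\setminus W$. All the sets $Q_v$, $v\in S$, equal one point $q$. Let $S'$ be the set of neighbors of $S$ outside $S$. Every body or side indexed by $S'$ contains $q$.

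The three sides have no common point, so $S'$ omits an outer vertex and separates it from $S$. By tameness, $|S'|\le3$. In a triangulation such a separating set is a separating triangle, and $S$ consists of all the vertices on one side of it. By the construction of $T$, this triangle has no outer vertex. Hence $q$ is a triple point.

By Euler's formula, exactly $3|S|$ edges have an endpoint in $S$. Deleting these edges for every $S$ leaves $3|W|$ required contacts, so the configuration is tight. If there is no triple point, there is no $S$, and Lemma 4.5 excludes additional contacts. ∎

**7.3 Proposition.** *Let the prototypes be arbitrary. For each $v\in V$, let $\Theta_v$ be a bounded continuous real function on $\mathbb C\times[0,\infty)$. Then there is a weak packing with $\theta_v=\Theta_v(b_v,r_v)$ for all $v$.*

*Proof.* Choose a compact interval $I$ containing the values of all the $\Theta_v$.

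Assume first that the prototypes have $C^\infty$ boundaries of positive curvature. Let $M$ be the set of weak packings with $\theta\in I^V$. It is compact, and it is nonempty by Theorem 7.1. In a packing of smooth bodies in $\Delta$, no point lies in three bodies and no point of $\partial\Delta$ lies in two. By the Collapse Lemma, each element of $M$ has all $r_v>0$ and exactly the required $3|V|$ contacts.

Let $h_v$ be the support function of $Q_v$. Near each of its points, $M$ is defined by $\theta\in I^V$ and the equations
$$\min_{|n|=1}\big(h_u(n)+h_v(-n)\big)=0,\qquad h_u(e^{i\alpha_j})-1=0,$$
one for each contact. Positive curvature makes each minimum unique and nondegenerate. So the left sides are smooth, and their differentials are the forms $\ell_e$.

By Lemma 4.5 and the Implicit Function Theorem, the projection $M\to I^V$ is a local homeomorphism. Since $M$ is compact and nonempty, it is a covering. The cube is simply connected, so there is a continuous section $\theta\mapsto(b(\theta),r(\theta),\theta)$. Brouwer's Fixed Point Theorem, applied to
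$$\theta\longmapsto\big(\Theta_v(b_v(\theta),r_v(\theta))\big)_{v\in V},$$
gives the required packing.

In general, approximate each $C_v$ from outside, in the Hausdorff metric, by bodies of the above kind. The parameters of the resulting packings are bounded. A convergent subsequence yields the required weak packing. ∎

## 8. Bodies Without Acute Corners

**8.1 Theorem.** *Let each vertex $v$ of a finite simple planar graph $G$ be assigned a convex body $C_v$ without acute corners. For almost every choice of angles $(\theta_v)$, there is a packing with nerve $G$, with no point in three bodies, in which the body of $v$ is positively homothetic to $e^{i\theta_v}C_v$.*

*Proof.* Extend $G$ to $T$ as in Section 2, and assign disks to the additional vertices of $V$. Apply Proposition 6.1 with $\tau_v=\theta$. Almost every $(t,\alpha)$ has the property stated there and is such that the angles $\theta_v=t_v$, $\alpha_j$ produce no resonance. Fix such a point. Proposition 7.3, with $\Theta_v\equiv t_v$, gives a weak packing. Consider its bodies of positive size.

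Their tangent cones have angles at least $\pi/2$. If four of these cones meet at a point, or two meet within a half-plane, they must be right angles, and two of them share a side. That would be a resonance. So the configuration is tame and has no sliding triple point.

By the Collapse Lemma it is tight, and by Proposition 6.1 it has no triple point. The Collapse Lemma now shows that its nerve is $T$. Discard the bodies that do not belong to $G$. By Fubini's Theorem, almost every choice of angles for the vertices of $G$ extends to such a point $(t,\alpha)$. ∎

## 9. Similar Copies of One Body

**9.1 Theorem.** *Let $C$ be a convex body in $\mathbb C$, let $G$ be a finite simple planar graph, and let $\varepsilon>0$. Then $G$ is the nerve of a packing by bodies $b_v+r_ve^{i\theta_v}C$, with $r_v>0$ and $|\theta_v|\le\varepsilon$, in which no point belongs to three bodies.*

Three lemmas prepare the proof. All prototypes now equal $C$. A *copy* means a body $b+re^{i\theta}C$ with $r>0$ and $|\theta|\le\varepsilon$. We are free to decrease $\varepsilon$, depending on $C$.

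Choose $\delta>0$ so that every arc $N(C,P)$ has length at most $\pi-\delta$, and assume $2\varepsilon<\delta$.

Let $[P',P]$ be a segment of $\partial C$, directed counterclockwise, with outward normal $\nu$. We call it a *base* if
$$N(C,P')=[\nu-\beta',\nu],\qquad N(C,P)=[\nu,\nu+\beta],\qquad \beta+\beta'\ge\pi.$$
Then $\beta,\beta'\ge\delta$, so there are finitely many bases. A base is *critical* if $\beta+\beta'>\pi$ and $\nu+\pi$ is not interior to the normal arc of any point of $\partial C$. The longer of the two parallel sides of a trapezoid is an example.

**9.2 Lemma.** *There is at most one critical base.*

*Proof.* Take two bases with $\beta+\beta'>\pi$. Their arcs $[\nu-\beta',\nu+\beta]$ overlap in an arc of positive length, so the bases share an endpoint. Write them as $[P_1,P_2]$ and $[P_2,P_3]$.

The normal $\nu$ of the first is the initial point of $N(C,P_2)$. This arc is shorter than $\pi$, while its union with the following arc $N(C,P_3)$ is longer than $\pi$. Hence $\nu+\pi$ is interior to $N(C,P_3)$, and the first base is not critical. By symmetry, neither is the second. ∎

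**9.3 Two Corner Lemma.** *Let $\varepsilon$ be small. Suppose two copies with disjoint interiors have a common point $z$ and a common outward normal $n$ at $z$. Then they can be labeled $Q,Q'$ so that $z$ corresponds to $P$ in $Q$ and to $P'$ in $Q'$, for some base $[P',P]$. Their angles $\theta,\theta'$ satisfy*
$$0\le\theta'-\theta\le\beta+\beta'-\pi,\qquad n\in[\nu+\theta,\nu+\theta']. \tag{9.1}$$

*Proof.* The two normal arcs at $z$ intersect. Since a line separates the bodies, each arc also meets the antipode of the other. So their union is an arc of length at least $\pi$, and each has length at least $\delta$.

Only finitely many points of $\partial C$ have normal arcs that long. For small $\varepsilon$, it follows that the two unrotated arcs also intersect, and each meets the antipode of the other. They therefore belong to two distinct points with a common normal, and these are the ends of a base.

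The rotated arcs are $[\nu-\beta'+\theta',\nu+\theta']$ and $[\nu+\theta,\nu+\beta+\theta]$. Their far ends cannot meet, because $\beta+\beta'\le2\pi-2\delta$. So $\theta\le\theta'$, and their intersection is $[\nu+\theta,\nu+\theta']$. Their union has length $\beta+\beta'+\theta-\theta'$, which is at least $\pi$. ∎

**9.4 Lemma.** *Let $\varepsilon$ be small. If four copies with disjoint interiors have a common point, then $C$ is a parallelogram, and two of the copies have parallel sides.*

*Proof.* The common point corresponds to four points of $\partial C$. These are distinct, since every tangent cone has angle at least $\delta>2\varepsilon$. So the lengths of their normal arcs have sum at most $2\pi$. The four cone angles also have sum at most $2\pi$. As the two sums add up to $4\pi$, both equal $2\pi$.

Thus $C$ is a polygon whose vertices are among the four points, and the four cones fill the plane. The initial side of each cone is the terminal side of the preceding one. Hence each counterclockwise edge direction of $C$ is within $2\varepsilon$ of the opposite of another. For small $\varepsilon$, every edge then has a parallel edge. So $C$ is a parallelogram, and neighboring cones give parallel sides. ∎

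*Proof of Theorem 9.1.* Choose $\mathcal A$ and $\varepsilon$ so that no $\alpha_j$, for $\alpha\in\mathcal A$, is within $\varepsilon$ of the normal of a base. By Lemma 9.3, in a packing of copies in $\Delta$, no point of $\partial\Delta$ lies in two bodies.

Consider a sliding triple point. Lemma 9.3 applies to the two bodies with a common normal, and gives a base. The third body shows that an endpoint of some normal arc of $C$ lies within $2\varepsilon$ of $\nu+\pi$. There are finitely many bases, so for small $\varepsilon$ the direction $\nu+\pi$ cannot be interior to a normal arc. If $\beta+\beta'=\pi$, then $\theta=\theta'$ by (9.1), which is a resonance. We conclude:

(∗) *In a tame configuration that is not resonant, a sliding triple point arises from the critical base, and the two copies $Q,Q'$ of Lemma 9.3 have $\theta\le\theta'$.*

**Case 1: there is no critical base.** Apply Proposition 6.1 with $\tau_v=\theta$. Choose $(t,\alpha)$ as there, with $|t_v|<\varepsilon$, so that the angles $\theta_v=t_v$, $\alpha_j$ produce no resonance. Proposition 7.3 gives a weak packing with these angles. By Lemma 9.4 and the choice of $\mathcal A$, its bodies of positive size form a tame configuration. It is tight by the Collapse Lemma, and by (∗) it has no sliding triple point.

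**Case 2: there is a critical base $[P',P]$.** Since $\beta+\beta'>\pi$, the body $C$ is not a parallelogram. For the same reason there is a unit vector $d$ interior to $N(C,P)$ with $-d$ interior to $N(C,P')$. Take $\varepsilon$ so small that this remains true when either arc is rotated by at most $\varepsilon$.

Apply Proposition 6.1 with
$$\tau_v(b,r,\theta)=-\frac1r\Big(\frac{3\theta}{\varepsilon}+\langle b,d\rangle\Big),$$
and choose $(t,\alpha)$ as there, with all $|t_v|<1$. Let $\Theta_v(b,r)$ be the number
$$-\frac\varepsilon3\,\langle b+t_vrd,\ d\rangle,$$
truncated to $[-\varepsilon,\varepsilon]$, and take the weak packing of Proposition 7.3.

If $r_v>0$, the point $c_v=b_v+t_vr_vd$ is interior to $Q_v$, because $C$ contains the unit disk. In particular $|c_v|<3$, and the truncation has no effect. Thus
$$\theta_v=-\frac\varepsilon3\langle c_v,d\rangle,\qquad \tau_v(b_v,r_v,\theta_v)=t_v. \tag{9.2}$$
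The bodies of positive size form a tame configuration, by Lemma 9.4 and the choice of $\mathcal A$. It is tight by the Collapse Lemma, and it is not resonant by Proposition 6.1(1).

Suppose it has a sliding triple point $z$, and let $Q,Q'$ be as in (∗). Then $d$ is an outward normal of $Q$ at $z$, and $-d$ is an outward normal of $Q'$. The interior points $c\in Q$ and $c'\in Q'$ used in (9.2) therefore satisfy
$$\langle c,d\rangle<\langle z,d\rangle<\langle c',d\rangle .$$
So $\theta>\theta'$, contradicting (∗).

In both cases we have a tight configuration with no sliding triple point. By Proposition 6.1(2), it has no triple point at all. By the Collapse Lemma, every body has positive size and the nerve is $T$. The bodies indexed by the vertices of $G$ form the required packing. ∎

**9.5 Remark.** If $C$ has no critical base, Case 1 and Fubini's Theorem show that almost every sufficiently small choice of rotations works. This applies to all triangles, by the proof of Lemma 9.2, and to all centrally symmetric bodies, for which $\beta+\beta'\le\pi$.

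We do not know whether arbitrary convex bodies, with acute corners and varying from vertex to vertex, can always be prescribed up to similarity.
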